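\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1.5in, bottom=1.25in, left=1.25in, right=1.25in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\grid}{\tfrac1n\Z^n}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\CS}{C_{\mathrm S}}
\newcommand{\CL}{C_{\mathrm L}}
\newcommand{\CK}{C_{\mathrm K}}
\newcommand{\CP}{C_{\mathrm P}}
\newcommand{\vS}{v_{\mathrm S}}
\newcommand{\vP}{v_{\mathrm P}}

\title{The Price of Perfect Secrecy in Bidirectional Relaying}
\author{Claude}
\date{Autonomous unpublished manuscript}

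\begin{document}
\maketitle

\begin{abstract}
We study a Gaussian bidirectional relay that must compute the sum of two messages without learning anything about either one. Nested lattices whose duals are good for packing are known to give perfect secrecy at rate $\frac12\log_2\SNR-\log_2(2e)$. We prove that every perfectly secure code has rate at most $\frac12\log_2\SNR-1+o(1)$ as $\SNR\to\infty$. Strong secrecy costs only half a bit, so perfect secrecy is strictly more expensive. The bound is attained when the users share $O(\log n)$ secret bits per block of length $n$. This determines the high-SNR capacity for perfect secrecy with a key of vanishing rate. Without a key, we raise the known rate by one bit, using lattices whose duals are good for channel coding instead of packing. The keyless capacity is thus located to within $0.443$ bit at high SNR.
\end{abstract}

\section{Introduction}\label{sec:intro}

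Nested lattice codes achieve the capacity of the additive white Gaussian noise (AWGN) channel~\cite{EZ}, and they allow a receiver to decode the sum of several messages directly~\cite{NG,NCL}. The standard application is bidirectional relaying. Two users transmit at the same time, the relay decodes the sum of their messages, and each user recovers the other's message once this sum is broadcast. At signal-to-noise ratio $P$, the rate $\frac12\log_2(\frac12+P)$ is achievable in this way~\cite{Wilson}.

The sum of two independent uniform messages says nothing about either one. It is therefore natural to ask that the relay be kept ignorant of the individual messages. The difficulty is that the relay observes a sum over the reals, which carries more information than a sum in a finite group. Under strong secrecy, where the leaked mutual information must tend to zero, He and Yener~\cite{HY13} achieved the rate $\frac12\log_2(\frac12+P)-1$. Further schemes appear in~\cite{Ren,HWV}, and an upper bound for untrusted relays appears in~\cite{HY09}.

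Vatedka, Kashyap and Thangaraj~\cite{VKT} showed that even \emph{perfect} secrecy is possible: the relay's observation can be made exactly independent of each message. Their rate is $\frac12\log_2P-\log_2(2e)$, and it requires a coarse lattice whose dual is good for packing. Vatedka and Kashyap~\cite{VK} proved that low density Construction-A (LDA) lattices have this property, and hence achieve the same rate. These works leave open how much of the loss of $\log_2(2e)\approx2.44$ bits is unavoidable, and whether perfect secrecy costs more than strong secrecy at all. To our knowledge, the only upper bounds available were those proved for the weaker secrecy criteria.

In this paper, we show that perfect secrecy does cost more, and we find its exact price when the users share a key of vanishing rate. For equal powers, the loss in capacity relative to $\frac12\log_2P$ as $P\to\infty$ is as follows.
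\begin{center}
\begin{tabular}{l|l}
Secrecy requirement & Loss in bits\\ \hline
Strong secrecy & exactly $1/2$\\
Maximal leakage $o(n)$ & exactly $1$\\
Perfect secrecy, key of vanishing rate & exactly $1$\\
Perfect secrecy, no key & between $1$ and $\log_2e\approx1.443$
\end{tabular}
\end{center}
The last three rows are our main contribution. The first row is needed for the comparison. Its proof uses standard methods, and we claim little novelty for it. We do not determine the constant in the last row, although we shrink the interval that contains it from $1.94$ bits to $0.443$ bit.

The reason for the difference is geometric. Two independent codewords of length $\sqrt{nP}$ are almost always nearly orthogonal, so their sum has length about $\sqrt{2nP}$. Strong secrecy only has to hide the messages in these typical sums. Perfect secrecy must also hide them in the rare sums of nearly parallel codewords, which have length up to $2\sqrt{nP}$. The Brunn--Minkowski inequality, in an entropic form, shows that no choice of codebook avoids this. A similar gap between exact and approximate criteria was found by Yu and Tan~\cite{YT} for common information.

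The paper is arranged as follows. Section~\ref{sec:notation} fixes notation. Section~\ref{sec:problem} describes the problem and the lattice ensemble, and states the main result, Theorem~\ref{thm:main}. Section~\ref{sec:prelim} collects some lemmas. The upper bound is proved in Section~\ref{sec:converse}. Perfectly secure codes with and without a key are constructed in Sections~\ref{sec:key} and~\ref{sec:nokey}, and strong secrecy is treated in Section~\ref{sec:strong}. We close with remarks in Section~\ref{sec:remarks}. The appendices contain the more technical proofs.

\section{Notation and Basic Definitions}\label{sec:notation}

\subsection{Notation}
From now on, logarithms are natural and rates are in nats. We write $\cB$ for the closed unit ball of $\R^n$, $\varphi_s$ for the density of $\mathcal N(0,sI_n)$, and $h(\cdot)$ for differential entropy. The Fourier transform is $\widehat f(t)=\int f(x)e^{-2\pi i\langle t,x\rangle}dx$. For sets, $\cA+\cA'$ is the Minkowski sum. Asymptotic notation refers to $n\to\infty$ with all other parameters fixed, unless another limit is specified.

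\subsection{Basic Definitions}
For a full-rank lattice $\Lambda\subset\R^n$, let $\vol(\Lambda)$ be its covolume and $\Lambda^*$ its dual. The open Voronoi region $\cV(\Lambda)$ consists of the points that are strictly closer to $0$ than to any other lattice point. It is convex and symmetric. Since $\lambda/2$ is equidistant from $0$ and $\lambda$, we have
\begin{equation}\label{eq:2V}
2\cV(\Lambda)\cap\Lambda=\{0\}.
\end{equation}
A sequence of lattices \emph{withstands variance $w$} if a vector with density $\varphi_w$ lies in $\cV(\Lambda)$ with probability tending to $1$. It is \emph{good for AWGN channel coding} if it withstands every $w<\lim\vol(\Lambda)^{2/n}/(2\pi e)$.

We use the Poisson summation formula in the following form. If $F$ is a Schwartz function and $\widehat F$ vanishes on $\Lambda^*\setminus\{0\}$, then
\begin{equation}\label{eq:poisson}
\vol(\Lambda)\sum_{x\in\Lambda+d}F(x)=\int F(x)\,dx\qquad\text{for every }d\in\R^n.
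\end{equation}

Let $M$ be a finite-valued random variable, and let $Y$ have conditional densities $p(y|a)$ given $M=a$. The \emph{maximal leakage}~\cite{IWK} is
\[
\cL(M\to Y):=\log\int\max_a p(y|a)\,dy .
\]
It is zero if and only if $M$ and $Y$ are independent.

\section{The Relaying Problem and the Lattice Ensemble}\label{sec:problem}

\subsection{The Problem}
The messages $M_1,M_2$ are independent and uniform over a finite abelian group $G$. The users may share a finite-valued \emph{key} $J$, which is independent of the messages and unknown to the relay. User $i$ generates $X_i\in\R^n$ from $M_i$, $J$ and private randomness, subject to $\bE\|X_i\|^2\le nP_i$. The relay receives
\[
Y=S+Z,\qquad S:=X_1+X_2,
\]
where $Z$ has density $\varphi_1$ and is independent of everything else. From $Y$ it must estimate $M_1+M_2$. The rate is $\frac1n\log|G|$.

We consider four capacities. Each is the supremum of the rates achievable with vanishing average error probability, subject to the following condition for both $i=1$ and $i=2$:
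\begin{itemize}
\item $\CS$ (strong secrecy): there is no key, and $I(M_i;Y)\to0$.
\item $\CL$ (small leakage): there is no key, and $\cL(M_i\to Y)=o(n)$.
\item $\CK$ (perfect secrecy with a short key): $J$ has entropy $o(n)$, and $M_i$ is independent of $Y$.
\item $\CP$ (perfect secrecy): there is no key, and $M_i$ is independent of $Y$.
\end{itemize}
The first and last are the problems studied in~\cite{VKT}. Clearly $\CP\le\CK$. Define
\begin{equation}\label{eq:params}
\vS:=\Big(\frac1{P_1}+\frac1{P_2}\Big)^{-1},\qquad
\vP:=\Big(\frac1{\sqrt{P_1}}+\frac1{\sqrt{P_2}}\Big)^{-2},\qquad
\sigma^2:=\frac{P_1+P_2}{1+P_1+P_2}.
\end{equation}
Note that $\vP<\vS<\min\{P_1,P_2\}$. For $P_1=P_2=P$, we have $\vS=P/2$, $\vP=P/4$ and $P/\sigma^2=\frac12+P$.

\subsection{The $(u,v)$ Ensemble}
Fix $0<u<v$, and let $q$ be a prime with $n^2\le q\le2n^2$. For $x\in\grid$ and a matrix $H$ over $\Fq$, we write $Hx$ for $H(nx\bmod q)$. Distinct points of $\grid$ at distance less than $n$ have distinct reductions $nx\bmod q$.

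Put $D(s):=(2\pi en^2s)^{n/2}$. Let $k_f$ and $k$ be the largest integers with $q^{k_f}\le D(u)$ and $q^k\le D(v)$. Then $q^{k_f}=D(u)e^{o(n)}$, $q^k=D(v)e^{o(n)}$, and $k/n\to1/2$. Choose $H\in\Fq^{k\times n}$ uniformly at random. Let $H_f$ consist of its first $k_f$ rows, and $H_m$ of the remaining rows. This defines the nested Construction-A lattices
\[
\Lambda:=\{x\in\grid:H_fx=0\}\ \supset\ \Lambda_0:=\{x\in\grid:Hx=0\}.
\]
The message group is $G:=\Fq^{k-k_f}$, so the rate tends to $\frac12\log(v/u)$. If $H$ has full rank, then $H_m$ identifies $\Lambda/\Lambda_0$ with $G$.

When $v<\min\{P_1,P_2\}$, we associate a \emph{ball code} with this ensemble. Choose public dithers $d_1,d_2\in\Fq^{k_f}$ independently and uniformly, and set
\[
\cA_i:=\grid\cap\sqrt{nP_i}\,\cB,\qquad
\cA_i(g):=\{x\in\cA_i:H_fx=d_i,\ H_mx=g\},\qquad
N_i:=|\cA_i|q^{-k}.
\]
Call $g\in G$ \emph{regular} for user $i$ if $\big||\cA_i(g)|-N_i\big|\le N_i^{3/4}$. To send a regular message $g$, user $i$ transmits a uniformly random point of $\cA_i(g)$. An irregular message is first replaced by a uniformly random regular one. (If there is no regular message, the user sends $0$.)

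Our main result is the following.

\begin{theorem}\label{thm:main}
As $\min\{P_1,P_2\}\to\infty$, the following hold.
\begin{enumerate}
\item[(a)] $\CS=\frac12\log\vS+o(1)$.
\item[(b)] $\CK=\frac12\log\vP+o(1)$ and $\CL=\frac12\log\vP+o(1)$. In the first case, a key of $O(\log n)$ bits suffices.
\item[(c)] $\frac12\log\vP-\log\frac e2\le\CP\le\frac12\log\vP+o(1)$.
\end{enumerate}
Moreover, $\CP\le\CK<\CS$ whenever $P_1=P_2\ge32$.
\end{theorem}

Each bound is proved in a form that holds for all powers. The upper bounds in (b) and (c) come from Theorem~\ref{thm:converse}, and the lower bounds from Theorems~\ref{thm:key} and~\ref{thm:nokey}. Part (a) comes from Theorem~\ref{thm:strong}. These results are combined at the end of Section~\ref{sec:strong}.

\section{Some Preliminary Lemmas}\label{sec:prelim}

We begin with the usual count of grid points in a ball; see, e.g.,~\cite{OE}.

\begin{lemma}\label{lem:count}
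Fix $s>0$. Uniformly in $y\in\R^n$ and $0<\beta\le1/n$,
\[
|\beta\Z^n\cap(y+\sqrt{ns}\,\cB)|=(2\pi es/\beta^2)^{n/2}e^{o(n)}.
\]
For $\beta=1/n$, this equals $D(s)e^{o(n)}$.
\end{lemma}
\begin{proof}
Place a cube of side $\beta$ around each point being counted. The union of these cubes lies between the balls of radii $\sqrt{ns}\pm\beta\sqrt n/2$ centered at $y$. Now use $\vol(\cB)=(2\pi e/n)^{n/2}e^{o(n)}$.
\end{proof}

The next lemma bounds the number of points that a random coset has in a given set. The argument goes back to Zyablov and Pinsker~\cite{ZP}.

\begin{lemma}\label{lem:moment}
Let $\cD\subset\Fq^n$, let $\phi:\Fq^n\to\Fq^k$ be a uniformly random affine map, and let $c:=|\cD\cap\phi^{-1}(0)|$. For every integer $m\ge1$,
\[
\bE[c^m]\le\big(|\cD|q^{-k}+q^m\big)^m.
\]
\end{lemma}
\begin{proof}
For $j\le m$, expand $\bE[c^j]$ as a sum over $(x_1,\dots,x_j)\in\cD^j$. Given $x_1,\dots,x_{j-1}$, at most $q^m$ choices of $x_j$ lie in their affine span. For any other choice, $\phi(x_j)$ is uniform and independent of $\phi(x_1),\dots,\phi(x_{j-1})$. Hence $\bE[c^j]\le\bE[c^{j-1}](q^m+|\cD|q^{-k})$, and the result follows by induction.
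\end{proof}

Let $\sP$ be the joint law of $(H,d_1,d_2,M_1,M_2,X_1,X_2)$ under the ball code. Following the method of~\cite{YAG}, we compare it with a simpler law $\sQ$. Under $\sQ$, the variables $H,X_1,X_2$ are independent, $X_i$ is uniform on $\cA_i$, and $(d_i,M_i):=HX_i$. The following lemma is proved in Appendix~A.

\begin{lemma}\label{lem:ball}
Let $\sigma^2<u<v<\min\{P_1,P_2\}$. Then:
\begin{enumerate}
\item[(i)] For each user, the expected fraction of irregular messages is $e^{-\Omega(n)}$.
\item[(ii)] The total variation distance between $\sP$ and $\sQ$ is $e^{-\Omega(n)}$.
\item[(iii)] For every $\eta>0$, we have $\sQ[\|S\|^2>n(P_1+P_2+\eta)]=e^{-\Omega(n)}$.
\item[(iv)] The relay has a decoder whose error probability, averaged over $(H,d_1,d_2)$, tends to $0$.
\end{enumerate}
\end{lemma}

Finally, we need an entropic form of the Brunn--Minkowski inequality. It rests on Knothe's map~\cite{Knothe}, and inequalities of this kind are known; see, e.g.,~\cite{CL}. A proof is given in Appendix~B.

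\begin{lemma}\label{lem:transport}
Let each of $U$ and $V$ be the sum of a random vector in $\R^n$ with finite second moment and an independent, nondegenerate white Gaussian vector. There is a map $T:\R^n\to\R^n$ such that $T(U)$ has the law of $V$ and, for every probability density $\nu$,
\[
\bE\log\nu\big(U+T(U)\big)\le-n\log\big(e^{h(U)/n}+e^{h(V)/n}\big).
\]
\end{lemma}

\section{An Upper Bound for Perfect Secrecy}\label{sec:converse}

Recall that perfect secrecy requires $p(y|M_1=a)$ to be the same for all $a$ at \emph{every} $y$. We may therefore test this requirement at points $y$ drawn from any distribution we like. We will draw them by aligning the two transmissions.

\begin{theorem}\label{thm:converse}
For all $P_1,P_2>0$ and $\tau\ge1$,
\begin{equation}\label{eq:converse}
\max\{\CP,\CK,\CL\}\le-\log\Big(\frac1{\sqrt{1+P_1}}+\frac1{\sqrt{\tau+P_2}}\Big)+\frac1{\sqrt\tau}.
\end{equation}
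\end{theorem}

The theorem follows from an inequality that holds for arbitrary inputs.

\begin{lemma}\label{lem:leak}
Let $M$ be finite-valued, let $(M,X_1)$ be independent of $X_2$, and let $X_1,X_2$ have finite second moments. Let $Z,Z'$ be further independent vectors with densities $\varphi_1,\varphi_\tau$, where $\tau\ge1$. Put $U=X_1+Z$, $V=X_2+Z'$ and $Y=X_1+X_2+Z$. Then
\[
I(M;U)\le\cL(M\to Y)+\frac n{\sqrt\tau}-n\log\big(e^{-h(U)/n}+e^{-h(V)/n}\big)-h(Z).
\]
\end{lemma}
\begin{proof}
All the differential entropies below are finite, because the densities are bounded and the second moments are finite. Write $\ell=\cL(M\to Y)$ and $\tau'=\tau+\sqrt\tau$, and let $b(y):=\bE\,\varphi_{\tau'}(y-X_2)$.

By the definition of $\ell$, there is a probability density $\nu_0$ with $p(y|a)\le e^\ell\nu_0(y)$ for all $a$ and $y$. Convolve both sides with $\varphi_{\tau'-1}$. This gives a probability density $\nu$ such that
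\begin{equation}\label{eq:dominate}
\bE[b(y-X_1)\mid M=a]\le e^\ell\nu(y)\qquad\text{for all }a,y.
\end{equation}

Let $f_a$ be the density of $U$ given $M=a$. The law of $X_1$ given $(M,U)=(a,z)$ has density $x\mapsto\varphi_1(z-x)/f_a(z)$ with respect to the law of $X_1$ given $M=a$. Hence, for every $z\in\R^n$, the left-hand side of \eqref{eq:dominate} equals
\[
\bE\left[\frac{b(y-X_1)f_a(z)}{\varphi_1(z-X_1)}\ \middle|\ M=a,\ U=z\right].
\]
Let $T$ be the map of Lemma~\ref{lem:transport}, and choose $y=z+T(z)$. Then $y-X_1=T(U)+Z$ on the conditioning event. Take logarithms, apply Jensen's inequality, and average over $(M,U)$. We obtain
\begin{equation}\label{eq:tested}
\ell+\bE\log\nu\big(U+T(U)\big)\ge\bE\log b\big(T(U)+Z\big)-h(U|M)+h(Z).
\end{equation}

It remains to bound the first term on the right. For all $w,z\in\R^n$, the Cauchy--Schwarz inequality gives $\|w+z\|^2/\tau'\le\|w\|^2/\tau+\|z\|^2/\sqrt\tau$. Thus
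\[
\varphi_{\tau'}(w+z)\ge(\tau/\tau')^{n/2}\,\varphi_\tau(w)\,e^{-\|z\|^2/(2\sqrt\tau)}.
\]
Put $w=t-X_2$ and average over $X_2$. With $f_V$ denoting the density of $V$, we get
\[
b(t+z)\ge(\tau/\tau')^{n/2}f_V(t)\,e^{-\|z\|^2/(2\sqrt\tau)}\qquad\text{for all }t,z.
\]
This bound is pointwise, so the dependence between $T(U)$ and $Z$ does not matter. Since $T(U)$ has density $f_V$ and $\log(\tau'/\tau)\le1/\sqrt\tau$,
\[
\bE\log b\big(T(U)+Z\big)\ge-h(V)-n/\sqrt\tau .
\]
Substituting this and Lemma~\ref{lem:transport} into \eqref{eq:tested} yields
\[
h(U|M)\ge n\log\big(e^{h(U)/n}+e^{h(V)/n}\big)-h(V)+h(Z)-\frac n{\sqrt\tau}-\ell .
\]
Subtracting both sides from $h(U)$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Take a code with error probability $\epsilon$, and regard $J$ as constant if there is no key. The message $M_1$ can be recovered from $(Y,M_2)$ with error probability $\epsilon$. By Fano's inequality, with $U=X_1+Z$,
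\begin{equation}\label{eq:fano}
(1-\epsilon)\log|G|-\log2\le I(M_1;Y\mid X_2,M_2,J)=I(M_1;U\mid J).
\end{equation}

Given $J=j$, the pair $(M_1,X_1)$ is independent of $X_2$, so Lemma~\ref{lem:leak} applies. Let $\ell_j$ be the maximal leakage from $M_1$ to $Y$ under this conditioning. For $\CL$, we have $\ell_j=o(n)$ by definition. For $\CK$ and $\CP$, perfect secrecy gives
\[
\Pr[J=j]\;p(y\mid M_1=a,J=j)\le p(y\mid M_1=a)=p(y).
\]
Hence $\ell_j\le-\log\Pr[J=j]$, and $\bE[\ell_J]$ is at most the entropy of $J$. In all three cases, $\bE[\ell_J]=o(n)$.

The function $(x,y)\mapsto-\log(e^{-x}+e^{-y})$ is concave and increasing in each argument. We may therefore average Lemma~\ref{lem:leak} over $J$, and then insert
\[
h(U|J)\le\tfrac n2\log\big(2\pi e(1+P_1)\big),\qquad h(V|J)\le\tfrac n2\log\big(2\pi e(\tau+P_2)\big).
\]
Since $h(Z)=\frac n2\log(2\pi e)$, inequality \eqref{eq:fano} now gives \eqref{eq:converse}.
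\end{proof}

\section{Perfect Secrecy with a Short Key}\label{sec:key}

We now show that Theorem~\ref{thm:converse} is asymptotically tight for $\CK$ and $\CL$.

\begin{theorem}\label{thm:key}
For all $P_1,P_2>0$, both $\CK$ and $\CL$ are at least $\frac12\log(\vP/\sigma^2)$. Every smaller rate is achievable with perfect secrecy using a key of $O(\log n)$ bits.
\end{theorem}

The first step is to show that the ball code leaks very little, even in the worst case.

\begin{lemma}\label{lem:maxleak}
Let $\sigma^2<u<v<\vP$. There are a constant $c$ and choices of $(H,d_1,d_2)$ for which the ball code has vanishing error probability and, for large $n$,
\begin{equation}\label{eq:maxleak}
\sum_s\max_{g\in G}\Pr[S=s\mid M_i=g]\le n^c,\qquad i=1,2.
\end{equation}
\end{lemma}
\begin{proof}
By symmetry, consider $i=1$. For $s\in\cA_1+\cA_2$, define
\[
\cD(s):=\cA_1\cap(s-\cA_2),\qquad c(g,s):=|\cA_1(g)\cap\cD(s)|.
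\]
By Lemma~\ref{lem:count}, $N_1$ and $N_2$ are exponentially large. Suppose that at least half of the messages are regular for each user. For a regular message of user~1, each point has probability at most $2/N_1$. When $M_2$ is uniform, $X_2$ is supported on $\{x\in\cA_2:H_fx=d_2\}$, and each point has probability at most $4/(|G|N_2)$. The law of $X_1$ for an irregular message is an average of the laws for regular messages, so irregular messages do not increase the maximum in \eqref{eq:maxleak}. The left-hand side of \eqref{eq:maxleak} is therefore at most
\[
\Gamma_1:=\frac8{|G|N_1N_2}\sum_{s\in\cA_1+\cA_2}\mathbf 1[H_fs=d_1+d_2]\,\max_gc(g,s).
\]

We bound the expectation of $\Gamma_1$ over the ensemble. The counts $c(g,s)$ depend only on $(H,d_1)$. Since $d_2$ is uniform, the indicator is independent of them and has mean $q^{-k_f}$. For uniform $g$, the map $x\mapsto Hx-(d_1,g)$ is a uniformly random affine map. Jensen's inequality and Lemma~\ref{lem:moment} give, for every integer $m\ge1$,
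\[
\bE\max_gc(g,s)\le\Big(\sum_g\bE[c(g,s)^m]\Big)^{1/m}\le|G|^{1/m}\big(|\cD(s)|q^{-k}+q^m\big).
\]
Now $\sum_s|\cD(s)|=|\cA_1||\cA_2|$ and $|G|q^{k_f}=q^k$. Hence
\begin{equation}\label{eq:Gamma}
\bE\,\Gamma_1\le8|G|^{1/m}\left(1+q^m\,\frac{q^k\,|\cA_1+\cA_2|}{|\cA_1||\cA_2|}\right).
\end{equation}
The set $\cA_1+\cA_2$ lies in a ball of radius $\sqrt n(\sqrt{P_1}+\sqrt{P_2})$. By Lemma~\ref{lem:count}, the fraction in \eqref{eq:Gamma} is at most $(v/\vP)^{n/2}e^{o(n)}$. Choose
\[
m=\left\lfloor\frac{n\log(\vP/v)}{4\log q}\right\rfloor .
\]
Then the bracket in \eqref{eq:Gamma} is at most $2$ for large $n$. Also $|G|^{1/m}=q^{O(1)}=n^{O(1)}$, because $\log|G|=O(n)$.

By Markov's inequality, $\Gamma_1\le4\bE\,\Gamma_1$ with probability at least $3/4$, and the same holds for the corresponding quantity for user~2. By Lemma~\ref{lem:ball}(i) and (iv), with probability $1-o(1)$ at least half of the messages are regular for each user and the error probability is $o(1)$. Some choice of $(H,d_1,d_2)$ has all these properties.
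\end{proof}

We remove the remaining leakage in two steps. The first is a sampling argument in the style of Ahlswede's elimination technique~\cite{Ahlswede}. The second mixes in a rare correction, as is done for exact common information in~\cite{KLE,YT}.

\begin{proof}[Proof of Theorem~\ref{thm:key}]
We may assume $\vP>\sigma^2$. Take the code of Lemma~\ref{lem:maxleak}. Since $Y=S+Z$, inequality \eqref{eq:maxleak} gives $\cL(M_i\to Y)\le c\log n$. Letting $u\downarrow\sigma^2$ and $v\uparrow\vP$ proves the bound on $\CL$.

For $i=1,2$, define
\[
f_{i,g}(s):=\Pr[S=s\mid M_i=g],\qquad
f(s):=\Pr[S=s],\qquad
w_i(s):=\max_gf_{i,g}(s).
\]
Let $W_i:=\sum_sw_i(s)\le n^c$ and $\nu_i:=f+w_i/(nW_i)$. The function $\nu_i$ has total mass $1+1/n$.

\emph{Step 1.} Let $L=\lceil n^{2c+4}\rceil$, and draw $g_1,\dots,g_L$ independently and uniformly from $G$. For $a\in G$, put
\[
\bar f_{1,a}:=\frac1L\sum_{l=1}^Lf_{1,a+g_l},\qquad
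\bar f_{2,a}:=\frac1L\sum_{l=1}^Lf_{2,a-g_l}.
\]
Each $\bar f_{i,a}(s)$ is an average of $L$ independent variables with values in $[0,w_i(s)]$ and mean $f(s)$. By Hoeffding's inequality, it exceeds $\nu_i(s)$ with probability at most $\exp(-2L/(nW_i)^2)\le e^{-2n^2}$. There are only $e^{O(n\log n)}$ triples $(i,a,s)$. We can therefore fix $g_1,\dots,g_L$ so that $\bar f_{i,a}\le\nu_i$ everywhere, for all $i$ and $a$. Consequently,
\[
\pi_{i,a}:=n(\nu_i-\bar f_{i,a})
\]
is a probability distribution on $\cA_1+\cA_2$.

\emph{Step 2.} Let the key $J=(l,t)$ be uniform on $\{1,\dots,L\}\times\{1,\dots,n+2\}$. It has $O(\log n)$ bits. The users act as follows.
\begin{itemize}
\item If $t\le n$, they encode $M_1+g_l$ and $M_2-g_l$ with the ball code.
\item If $t=n+1$, user~1 sends a sample from $\pi_{1,M_1}$, and user~2 sends $0$.
\item If $t=n+2$, user~2 sends a sample from $\pi_{2,M_2}$, and user~1 sends $0$.
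\end{itemize}
Let $\bar\pi_2$ be the average of $\pi_{2,a}$ over $a\in G$. Given $M_1=a$, the law of $S$ is
\[
\frac{n\bar f_{1,a}+\pi_{1,a}+\bar\pi_2}{n+2}=\frac{n\nu_1+\bar\pi_2}{n+2}.
\]
This does not depend on $a$, so $Y$ is independent of $M_1$. The same calculation applies to $M_2$.

The relay uses the decoder of the ball code, and does not need the key. The pair $(M_1+g_l,M_2-g_l)$ is uniform on $G^2$ and has sum $M_1+M_2$. So the error probability increases by at most $2/(n+2)$. The power of user $i$ is at most $P_i+O(1/n)$. We meet the power constraints by starting from slightly smaller powers, which changes the rate by an arbitrarily small amount.
\end{proof}

\section{Perfect Secrecy without a Key}\label{sec:nokey}

Recall that in~\cite{VKT}, each user samples from a coset of $\Lambda_0$, with weights given by a density whose Fourier transform is supported in a ball. This ball has to fit inside $\cV(\Lambda_0^*)$, which is why the dual must be good for packing. We keep this way of encoding, but we use the whole Voronoi region in place of its inscribed ball. We also let the square root of the density, and not the density itself, determine the support. The Fourier transform of the square root is a truncated Gaussian, much as in Regev's quantum reduction~\cite{Regev}.

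\begin{theorem}\label{thm:nokey}
For all $P_1,P_2>0$,
\[
\CP\ge\frac12\log\frac{\vP}{\sigma^2}-\log\frac e2 .
\]
For $P_1=P_2=P$, the right-hand side is $\frac12\log_2(\frac12+P)-\log_2e$ bits.
\end{theorem}

We need two lemmas, which are proved in Appendix~C. The first says that the fine lattice and the dual of the coarse lattice are good for channel coding at the same time.

\begin{lemma}\label{lem:pair}
Let $0<w_1<u$ and $0<w_2<1/((2\pi e)^2v)$. The $(u,v)$ ensemble contains a sequence of pairs for which $H$ has full rank, $\Lambda$ withstands variance $w_1$, and $\Lambda_0^*$ withstands variance $w_2$.
\end{lemma}

\begin{lemma}\label{lem:cutoff}
Suppose that a sequence of lattices withstands variance $w_2$, and let $0<w<w_2$. Then there are real, even, smooth functions $\psi$, compactly supported in the open Voronoi regions of these lattices, such that
\[
\|\psi\|_2=1,\qquad\|\psi-\sqrt{\varphi_w}\|_2\to0,\qquad\|\nabla\psi\|_2^2\le(1+o(1))\frac n{4w}.
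\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:nokey}]
We may assume that the claimed rate is positive. Fix $\sigma^2<u<v<4\vP/e^2$, and put $w:=1/(16\pi^2\vP)$. The bound on $v$ says that $w<1/((2\pi e)^2v)$. Apply Lemma~\ref{lem:pair} with $w_1=\sigma^2$ and some $w_2>w$. Let $\cV:=\cV(\Lambda_0^*)$, and let $\psi$ be the function given by Lemma~\ref{lem:cutoff} for $\Lambda_0^*$.

Put $\theta_i:=\sqrt{\vP/P_i}$, so that $\theta_1+\theta_2=1$. Define real Schwartz functions $\gamma_i$ and $f_i$ by
\[
\widehat\gamma_i(t)=\theta_i^{-n/2}\psi(t/\theta_i),\qquad f_i=\gamma_i^2 .
\]
Then $f_i$ is a probability density, and $\widehat f_i=\widehat\gamma_i*\widehat\gamma_i$ is supported in $2\theta_i\cV$. By Plancherel's theorem,
\begin{equation}\label{eq:power}
\int\|x\|^2f_i(x)\,dx=\frac{\|\nabla\psi\|_2^2}{4\pi^2\theta_i^2}\le(1+o(1))nP_i .
\end{equation}
If $\psi$ were replaced by $\sqrt{\varphi_w}$, then $\gamma_i$ would equal $\sqrt{\varphi_{P_i}}$. Hence
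\begin{equation}\label{eq:close}
\|f_i-\varphi_{P_i}\|_1\le2\|\psi-\sqrt{\varphi_w}\|_2\to0 .
\end{equation}

\emph{Encoding.} Fix dithers $\delta_1,\delta_2\in\R^n$, and regard the messages as cosets in $\Lambda/\Lambda_0$. To send the coset $a$, user $i$ transmits the point $x\in a+\delta_i$ with probability $\vol(\Lambda_0)f_i(x)$. By \eqref{eq:2V} and \eqref{eq:poisson}, these probabilities sum to $1$. The Fourier transform of $\|x\|^2f_i(x)$ is also supported in $2\theta_i\cV$. So for every message, the expected energy equals the integral in \eqref{eq:power}.

\emph{Secrecy.} Given $(M_1,M_2)=(a,b)$, the sum $S$ lies in $a+b+\delta_1+\delta_2$. For $s$ in this set,
\[
\Pr[S=s\mid a,b]=\vol(\Lambda_0)^2\sum_{x\in a+\delta_1}f_1(x)f_2(s-x).
\]
The Fourier transform of $x\mapsto f_1(x)f_2(s-x)$ is supported in $2\theta_1\cV+2\theta_2\cV=2\cV$. By \eqref{eq:2V} and \eqref{eq:poisson},
\begin{equation}\label{eq:sumlaw}
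\Pr[S=s\mid a,b]=\vol(\Lambda_0)\,(f_1*f_2)(s).
\end{equation}
Thus the law of $S$ depends on the messages only through $M_1+M_2$, which is independent of each $M_i$. Secrecy is perfect for every choice of dithers.

\emph{Decoding.} The relay rounds $\sigma^2Y-\delta_1-\delta_2$ to the nearest point of $\Lambda$, and outputs the coset of that point. The point $S-\delta_1-\delta_2$ belongs to the coset $M_1+M_2$. So decoding succeeds whenever
\[
\sigma^2Y-S=\sigma^2Z-(1-\sigma^2)S\in\cV(\Lambda).
\]
Choose $\delta_1,\delta_2$ independently and uniformly in a fundamental cell of $\Lambda_0$. Then $X_1$ and $X_2$ are independent, with densities $f_1$ and $f_2$. By \eqref{eq:close}, the law of $\sigma^2Y-S$ is within $o(1)$, in total variation, of a white Gaussian law. Its variance per coordinate is $\sigma^4+(1-\sigma^2)^2(P_1+P_2)=\sigma^2$. Since $\Lambda$ withstands this variance, the average error probability tends to $0$. Fix dithers that do at least as well as the average.

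The rate tends to $\frac12\log(v/u)$. The factor $1+o(1)$ in \eqref{eq:power} is absorbed by starting from slightly smaller powers. Letting $u\downarrow\sigma^2$ and $v\uparrow4\vP/e^2$ completes the proof.
\end{proof}

\section{Strong Secrecy}\label{sec:strong}

For strong secrecy, only the typical values of $S$ matter, and $\vS$ takes the place of $\vP$. The lower bound below is a Gaussian counterpart of the linear-code rates in~\cite{HWV}. The upper bound is in the spirit of~\cite{HY09}.

\begin{theorem}\label{thm:strong}
For all $P_1,P_2,\tau>0$,
\[
\frac12\log\frac{\vS}{\sigma^2}\le\CS\le-\frac12\log\Big(\frac1{1+P_1}+\frac1{\tau+P_2}\Big)+\frac1{2\tau}.
\]
\end{theorem}
\begin{proof}
For the lower bound, we may assume $\vS>\sigma^2$. Use the ball code with $\sigma^2<u<v<\vS$. Choose $\eta>0$ with $v(P_1+P_2+\eta)<P_1P_2$, and let $\mathcal S$ be the set of points $s\in\grid$ with $\|s\|^2\le n(P_1+P_2+\eta)$.

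Work first under $\sQ$. Given $S=s$, the vector $X_1$ is uniform on $\cD(s)=\cA_1\cap(s-\cA_2)$. By the leftover hash lemma~\cite{ILL}, the total variation distance of $HX_1$ from uniform, averaged over $H$, is then at most $\sqrt{q^k/|\cD(s)|}$. Averaging over $s$ as well, and using the Cauchy--Schwarz inequality, we get at most
\[
\sQ[S\notin\mathcal S]+\sum_{s\in\mathcal S}\frac{\sqrt{q^k|\cD(s)|}}{|\cA_1||\cA_2|}
\le\sQ[S\notin\mathcal S]+\sqrt{\frac{q^k|\mathcal S|}{|\cA_1||\cA_2|}} .
\]
This is $e^{-\Omega(n)}$ by Lemma~\ref{lem:count} and Lemma~\ref{lem:ball}(iii).

Now $HX_1=(d_1,M_1)$ and $d_2=H_fS-d_1$. So, up to $e^{-\Omega(n)}$ in total variation, $M_1$ is uniform and independent of $(S,H,d_1,d_2)$. By Lemma~\ref{lem:ball}(ii), the same holds under $\sP$. Since $\log|G|=O(n)$, the standard continuity bound for entropy gives $I(M_1;S\mid H,d_1,d_2)\to0$. The argument for $M_2$ is identical. By Lemma~\ref{lem:ball}(iv), some choice of $(H,d_1,d_2)$ makes both leakages and the error probability tend to $0$.

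For the upper bound, let $U=X_1+Z$ and $V=X_2+Z'$, where $Z'$ is independent with density $\varphi_\tau$. Since $U+V=Y+Z'$, we have $I(M_1;U+V)\le I(M_1;Y)=o(1)$. Hence
\[
I(M_1;U)\le o(1)+I(X_1;U\mid U+V)\le o(1)+h(U\mid U+V)-h(Z\mid Z+Z').
\]
The last inequality follows by also conditioning on $X_2$ in $h(U\mid U+V,X_1)$. With $A=1+P_1$ and $B=\tau+P_2$, linear estimation of $U$ from $U+V$ gives
\[
h(U\mid U+V)\le\frac n2\log\frac{2\pi eAB}{A+B},\qquad\text{while}\qquad h(Z\mid Z+Z')=\frac n2\log\frac{2\pi e\tau}{1+\tau}.
\]
Combining these with \eqref{eq:fano} and $\log(1+1/\tau)\le1/\tau$ proves the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bounds follow from Theorems~\ref{thm:key}, \ref{thm:nokey} and~\ref{thm:strong}, because $\sigma^2<1$. The upper bounds follow from Theorems~\ref{thm:converse} and~\ref{thm:strong} with $\tau=P_2^{2/3}$.

Now let $P_1=P_2=P$. Take $\tau=25$ in Theorem~\ref{thm:converse}, and apply the arithmetic--geometric mean inequality to the two terms inside the logarithm. Together with Theorem~\ref{thm:strong}, this gives
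\[
\CS-\CK\ge\frac12\log2-\frac15-\frac14\log\frac{(1+P)(25+P)}{(\frac12+P)^2}.
\]
The right-hand side increases with $P$, and exceeds $0.002$ at $P=32$.
\end{proof}

\section{Remarks}\label{sec:remarks}

\subsection{Scope of the Upper Bound}
The proof of Theorem~\ref{thm:converse} uses the secrecy of only one message. It uses reliability only through \eqref{eq:fano}, that is, through the ability of user~2 to recover $M_1$ from $Y$ and its own data. The bound therefore holds for any processing at the relay and any downlink, provided that the uplink transmissions do not depend on the downlink. In particular, it covers relays that compress or amplify instead of decoding.

\subsection{The Remaining Gap}
The loss of $\log(e/2)$ in Theorem~\ref{thm:nokey} cannot be removed by a better choice of lattice or of $\psi$. Suppose that $f_i=|\gamma_i|^2$ has second moment at most $nP_i$, and that $\widehat\gamma_i$ has compact support $\Omega_i$. Suppose also that, as in Section~\ref{sec:nokey}, secrecy is ensured by keeping the nonzero points of $\Lambda_0^*$ out of $(\Omega_1+\Omega_2)-(\Omega_1+\Omega_2)$. The translates of $\Omega_1+\Omega_2$ by $\Lambda_0^*$ are then disjoint, so $\vol(\Omega_1+\Omega_2)\le1/\vol(\Lambda_0)$.

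The entropic uncertainty principle~\cite{Beckner} states that $h(|\gamma_i|^2)+h(|\widehat\gamma_i|^2)\ge n\log(e/2)$. It implies $\vol(\Omega_i)^{1/n}\ge\frac e2(2\pi eP_i)^{-1/2}$. The Brunn--Minkowski inequality now gives
\[
\vol(\Lambda_0)^{2/n}\le2\pi e\cdot\frac{4\vP}{e^2},
\]
which is the volume approached in Theorem~\ref{thm:nokey}. This limits one method of construction, and is not an upper bound on $\CP$.

\subsection{Some Future Directions}
The main open problem is to find the high-SNR constant for $\CP$. Theorem~\ref{thm:key} shows that a smaller upper bound cannot follow from any argument that tolerates $O(\log n)$ bits of key or of maximal leakage. Such a bound would have to use exact independence in an essential way.

Theorem~\ref{thm:nokey} also changes what one should ask of a structured lattice. Packing goodness of the dual, which was established for LDA lattices in~\cite{VK}, is not needed. What matters is that the dual be good for channel coding, and it would be useful to know this for LDA lattices. Finally, we have not considered protocols with several rounds, or networks with more than two users.

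\section*{Appendix A: Proof of Lemma~\ref{lem:ball}}

(i) For uniform $(d_i,g)$, the map $x\mapsto Hx-(d_i,g)$ is a uniformly random affine map. The events $\{x\in\cA_i(g)\}$, $x\in\cA_i$, are therefore pairwise independent, each with probability $q^{-k}$. By Chebyshev's inequality, $g$ is irregular with probability at most $N_i^{-1/2}$. By Lemma~\ref{lem:count}, $N_i=(P_i/v)^{n/2}e^{o(n)}$.

(ii) Fix $H$. Under both laws, the two users are then independent. Consider a triple $(d_i,g,x)$ with $g$ regular and $x\in\cA_i(g)$. It has probability $q^{-k}/|\cA_i(g)|$ under $\sP$, and $q^{-k}/N_i$ under $\sQ$. The second is at least $1-N_i^{-1/4}$ times the first. Hence the total variation distance, averaged over $H$, is at most $\sum_i(N_i^{-1/2}+N_i^{-1/4})$.

(iii) We may assume that $\eta$ is small. If $\|S\|^2>n(P_1+P_2+\eta)$, then $\langle X_1,X_2\rangle>n\eta/2$. With $t=\eta/(2P_2)$, this implies
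\[
\|X_1-tX_2\|^2\le nP_1-tn\eta+t^2nP_2=n\Big(P_1-\frac{\eta^2}{4P_2}\Big).
\]
For each value of $X_2$, Lemma~\ref{lem:count} shows that only an exponentially small fraction of $\cA_1$ satisfies this inequality.

(iv) Fix $\rho\in(\sigma^2,u)$. The relay looks for a unique $\hat s\in\grid$ with $\|\hat s-\sigma^2Y\|^2\le n\rho$ and $H_f\hat s=d_1+d_2$. It then outputs $H_m\hat s$. By (ii), it suffices to bound the error probability under $\sQ$. There $H_fS=d_1+d_2$ and $H_mS=M_1+M_2$.

We have $\sigma^2Y-S=\sigma^2Z-(1-\sigma^2)S$. Moreover, $\|Z\|^2/n\to1$ and $\langle Z,S\rangle/n\to0$ in probability. By (iii), $S$ therefore lies in the decoding ball with probability tending to $1$. In that case, any other grid point $s'$ of the ball is at distance less than $n$ from $S$. Under $\sQ$, the matrix $H$ is independent of $(S,Z)$, so $H_fs'=H_fS$ with probability $q^{-k_f}$. The expected number of false candidates is thus at most $(\rho/u)^{n/2}e^{o(n)}$, which tends to $0$.\qed

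\section*{Appendix B: Proof of Lemma~\ref{lem:transport}}

The densities $f_U$ and $f_V$ are smooth and positive, as are all their marginals. Let $T$ be the Knothe map. Its coordinate $T_j(z_1,\dots,z_j)$ is defined by equating two conditional distribution functions: that of $U_j$ at $z_j$, given the values $z_1,\dots,z_{j-1}$, and that of $V_j$ at $T_j$, given the values $T_1,\dots,T_{j-1}$.

The map $T$ is continuously differentiable, and $T(U)$ has the law of $V$. Its Jacobian matrix is triangular with diagonal entries $a_j(z)>0$, and
\[
f_V(T(z))\prod_ja_j(z)=f_U(z).
\]
In particular, $\bE\sum_j\log a_j(U)=h(V)-h(U)$.

The map $z\mapsto z+T(z)$ is triangular and strictly increasing in each diagonal variable. It is therefore injective, with Jacobian determinant $\prod_j(1+a_j(z))$. A change of variables gives
\[
\bE\left[\frac{\nu(U+T(U))\prod_j(1+a_j(U))}{f_U(U)}\right]\le1 .
\]
By Jensen's inequality,
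\[
\bE\log\nu(U+T(U))\le-h(U)-\bE\sum_j\log(1+a_j(U)).
\]
The function $x\mapsto\log(1+e^x)$ is convex. Applying Jensen's inequality first over $j$ and then over $U$, we get
\[
\frac1n\,\bE\sum_j\log(1+a_j(U))\ge\log\big(1+e^{(h(V)-h(U))/n}\big).
\]
The last two displays prove the lemma.\qed

\section*{Appendix C}

\subsection{Proof of Lemma~\ref{lem:pair}}
We use the averaging argument of~\cite{Loeliger}. The matrix $H$ has full rank with probability at least $1-q^{k-n}$, which tends to $1$.

Fix $\rho\in(w_1,u)$, and let $N$ be an independent vector with density $\varphi_{w_1}$. With probability tending to $1$, we have $\|N\|^2\le n\rho$. If this holds and $N\notin\cV(\Lambda)$, then some nonzero point of $\Lambda$ lies within $\sqrt{n\rho}$ of $N$. Such a point has norm at most $2\sqrt{n\rho}<n$, so its reduction is nonzero. A grid point with nonzero reduction belongs to $\Lambda$ with probability $q^{-k_f}$. By Lemma~\ref{lem:count}, the expected number of offending points is at most $(\rho/u)^{n/2}e^{o(n)}$, which tends to $0$.

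The dual $\Lambda_0^*$ consists of the points $(n/q)x$, where $x\in\Z^n$ and $x\bmod q$ lies in the row space of $H$. If $x\equiv0\pmod q$ and $x\ne0$, then this point has norm at least $n$. If $x\not\equiv0\pmod q$, then it belongs to $\Lambda_0^*$ with probability at most $q^{k-n}$. Repeat the previous argument with $w_2<\rho<1/((2\pi e)^2v)$ and grid spacing $\beta=n/q\le1/n$. The expected number of offending points is at most
\[
\Big(\frac{2\pi e\rho q^2}{n^2}\Big)^{n/2}q^{k-n}e^{o(n)}=\big((2\pi e)^2\rho v\big)^{n/2}e^{o(n)}\to0 .
\]
Both error probabilities thus tend to $0$ on average over $H$. By Markov's inequality, they do so together for a sequence of full-rank matrices.\qed

\subsection{Proof of Lemma~\ref{lem:cutoff}}
Let $\cV$ be the open Voronoi region, and let $r$ be half the length of a shortest nonzero lattice vector. A vector with density $\varphi_{w_2}$ falls outside $\cV$ whenever its component along that lattice vector exceeds $r$. Since the lattices withstand variance $w_2$, we must have $r\to\infty$. The region $\cV$ contains the open ball of radius $r$, so the norm $\|\cdot\|_{\cV}$ with open unit ball $\cV$ is $(1/r)$-Lipschitz.

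Define $\eta>0$ by $1-2\eta=\sqrt{w/w_2}$. Let $\chi(t)$ equal $1$ when $\|t\|_{\cV}\le1-2\eta$, equal $0$ when $\|t\|_{\cV}\ge1-\eta$, and be linear in $\|t\|_{\cV}$ in between. By scaling, a vector with density $\varphi_w$ lies in $(1-2\eta)\cV$ with probability tending to $1$. Hence $\|\chi\sqrt{\varphi_w}-\sqrt{\varphi_w}\|_2\to0$. Also,
\[
\|\nabla(\chi\sqrt{\varphi_w})\|_2\le\|\nabla\sqrt{\varphi_w}\|_2+\frac1{\eta r}=\sqrt{\frac n{4w}}+o(1).
\]
The function $\chi\sqrt{\varphi_w}$ is even and compactly supported in $\cV$. Convolve it with an even, smooth probability density of sufficiently small support. This keeps the support inside $\cV$, changes the function by $o(1)$ in $L^2$, and does not increase the $L^2$ norm of the gradient. Normalizing in $L^2$ gives $\psi$.\qed

\end{document}
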